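\documentclass{elsart}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{All quantum correlations from the positions of free particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

Bell's phase space experiment, in which each observer chooses only when to
measure the position of one free particle, is shown to be universal. With one
fixed binning of the positions and any prescribed distinct times, normalized
states approach the quantum bound of every Bell inequality. They reproduce
exactly every correlation in the relative interior of the quantum set.
Nonnegative Wigner distributions fill out the local polytope in the same sense.

\end{abstract}

\end{frontmatter}

In 1935, Einstein, Podolsky and Rosen based their argument on the positions and
momenta of two particles \cite{EPR}. The conflict with local realism was later
established for spins, by Bell \cite{Bell64} and by Clauser, Horne, Shimony and
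Holt (CHSH) \cite{CHSH}. Inequalities are now known for any number of
observers, settings and outcomes \cite{Brunner}. Their quantum bounds are
defined by allowing arbitrary measurements on systems of arbitrary dimension.

In 1986, Bell returned to two free particles \cite{Bell86}. Each observer
selects a time and records the sign of the position. Bell noted that a
nonnegative Wigner distribution is a local model for this experiment, and he
proposed another state which should violate the CHSH inequality. Leonhardt and
Vaccaro gave an optical version with homodyne detectors \cite{Leonhardt}.
Johansen objected that Bell's state cannot be normalized, and concluded that no
violation had been demonstrated \cite{Johansen}. This objection has been
examined at length by Martin \cite{Martin}. With other observables, such as
displaced parity, even nonnegative Wigner distributions give violations
\cite{Banaszek,Revzen}. Only positions will be considered here.

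That normalized states can violate local realism in such experiments is by now
well established \cite{Gilchrist,Munro}. The CHSH bound $2\sqrt2$ was
approached by Auberson \emph{et al.} \cite{Auberson} and by Wenger \emph{et
al.} \cite{Wenger}. Ac\'{\i}n \emph{et al.} did the same for the
Mermin--Klyshko inequalities \cite{Acin}. Closest to the present work, Kiukas
and Werner obtained maximal CHSH violation from the positions of free particles
at two times \cite{Kiukas}. They used the reduction of two projections to
$2\times2$ matrices, a method confined to two settings with two outcomes.

Recently, homodyne tests have been optimized numerically \cite{Oudot}, and
several have been built on the code states of Gottesman, Kitaev and Preskill
(GKP) \cite{GKP,Yang,Erkilic,Lopetegui}. Lopetegui-Gonz\'alez \emph{et al.}
\cite{Lopetegui} report the first two-mode example which does not reduce to a
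binary inequality; it involves the three-outcome inequality of Ref.
\cite{CGLMP}. These results concern particular inequalities or particular
states. They leave open which correlations the experiment can produce in
general. One might expect severe restrictions, since the positions at any three
times are linearly dependent.

This paper shows that, up to boundary points, there are no restrictions. The
reason is that the positions of a single particle at $m$ different times can
imitate any $m$ quantum measurements. The proof has three steps. Arbitrary
measurements are first reduced to nonadaptive Pauli measurements. These are
then reduced to positions at the prescribed times. Finally, the binning is made
independent of the measurements to be imitated. Only normalized states occur,
so the question raised in Ref. \cite{Johansen} does not arise.

We first describe the experiment. With $\hbar$ and the mass equal to one, the
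position at time $t$ is
\begin{equation}
	\hat q(t) = \hat q + t \hat p, \qquad
	[\hat q(t),\hat q(t')] = i(t'-t).
	\label{eq:free}
\end{equation}
A \emph{screen} is a function $b$ from the real line to $\{1,\dots,r\}$ with
finitely many jumps in each bounded interval. The outcome is $b(q)$ when the
particle is found at $q$. We write $\Pi_b(a,t)$ for the spectral projector of
$\hat q(t)$ on the set where $b(q)=a$.

We call $b$ \emph{rich} if it contains every bounded pattern approximately.
This means that for every screen $c$ and all $R,\eta>0$ there is a $q_0$ such
that
\begin{equation}
	b(q+q_0) = c(q)
	\label{eq:rich}
\end{equation}
for all $q\in[-R,R]$ outside a set of measure less than $\eta$. There are
countably many patterns made of finitely many intervals of rational length, and
laying them end to end gives a rich screen. A random screen will also do. Cut
the line at the points of a Poisson process, and label the pieces independently
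and uniformly. The points and labels in a long enough interval match a given
rational pattern, to a given rational tolerance, with positive probability.
These events are independent for disjoint intervals, so the screen is rich with
probability one.

By a measurement on $\mathbb{C}^d$ we mean $r$ positive operators which sum to
the identity. The main result is the following.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $b$ be a rich screen and let $t_1,\dots,t_m$ be
distinct times. For any $d$, any measurements $\{M_{a|k}\}_{a=1}^r$,
$k=1,\dots,m$, on $\mathbb{C}^d$, and any $\epsilon>0$, there is an isometry
$V:\mathbb{C}^d\to L^2(\mathbb{R})$ such that}
\begin{equation}
	\| V^\dagger\, \Pi_b(a,t_k)\, V - M_{a|k} \| \le \epsilon
	\label{eq:main}
\end{equation}
\emph{for all $a$ and $k$. The momentum wave functions in the range of $V$ are
smooth and have bounded support.}
\medskip

The first step involves only qubits. A Pauli operator is a tensor product of
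the matrices $1,X,Y,Z$. Measuring a list of commuting Pauli operators gives a
bit string $x$, the $i$th eigenvalue being $(-1)^{x_i}$. Bit strings are added
modulo 2.

\medskip\noindent
\textbf{Lemma 1.} \emph{Given the $M_{a|k}$ and $\epsilon>0$, there is an
isometry $J$ from $\mathbb{C}^d$ into a finite register of qubits with the
following property. For each $k$ there are a list of commuting Pauli operators,
with joint eigenprojectors $\Pi_k^x$, and a function $f_k$, such that for all
$a$}
\begin{equation}
	\Big\| \sum_{x:\,f_k(x)=a} J^\dagger\, \Pi_k^x\, J - M_{a|k} \Big\|
	\le \epsilon.
	\label{eq:pauli}
\end{equation}
\medskip

Pauli measurements are known to be universal for computation when later
measurements may depend on earlier outcomes (see, e.g., Ref. \cite{Takeuchi}).
This is not enough here. The position is measured only once, so each list must
be fixed in advance, and the same $J$ must serve all settings. We shall borrow
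gate teleportation \cite{Gottesman}, teleportation to a selectable destination
\cite{Fowler}, and Vaidman's idea of repeating teleportations along a tree until
the byproduct happens to be trivial \cite{Vaidman}. The additional point is that
the feed-forward of each setting can be absorbed into $J$ without harming the
other settings.

Consider three registers $A,E,A'$ of $n$ qubits each. In the $Z$ basis, define
a state of $EA'$ and a gate on $AE$ by
\begin{equation}
	\Phi = 2^{-n} \sum_{e,z} (-1)^{e\cdot z}\, |e\rangle |z\rangle, \qquad
	D_{AE}\, |y\rangle|e\rangle = (-1)^{y\cdot e}\, |y\rangle|e\rangle .
\end{equation}
Let $A$ be in the state $\phi=\sum_y\phi_y|y\rangle$, and let $EA'$ be in the
state $(1\otimes G)\Phi$, with $G$ unitary. Apply $D_{AE}$, and measure $X$ on
all qubits of $A$ and $E$, with outcomes $u$ and $w$. The register $A'$ is left
in the unnormalized state
\begin{equation}
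	4^{-n} \sum_{y,e,z} (-1)^{u\cdot y + e\cdot(w+y+z)}\, \phi_y\,
	G|z\rangle = 2^{-n}\, G X^w Z^u \phi .
	\label{eq:teleport}
\end{equation}
Thus the $2n$ bits $u,w$ are uniformly distributed, whatever the input state.

By Naimark's construction there are an isometry $J_0$ from $\mathbb{C}^d$ into
$n$ qubits, unitaries $U_k$ and a function $f$ which realize the $k$th
measurement as follows: apply $U_k$, measure $X$ on every qubit, and answer
$f(y)$ if the outcome is $y$. Explicitly, embed $\mathbb{C}^d$ in some qubits,
and put $J_0\psi=\psi\otimes\chi_1$ and
$U_kJ_0\psi=\sum_a M_{a|k}^{1/2}\psi\otimes\chi_a$, where the $\chi_a$ are
distinct $X$ basis states of some further qubits.

We call a \emph{scheme} an isometry $J$ from $\mathbb{C}^d$ into qubit
registers $K,S_1,\dots,S_m$, together with a rule for each setting. Setting $k$
starts by measuring a list of commuting Pauli operators on $K$, with projectors
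$\Pi_k^x$. The setting is \emph{finished} if $S_k$ is empty and the answer is a
function of $x$. Otherwise $S_k$ has $n$ qubits, and one applies a unitary
$U_k(x)$ to it, measures $X$ on its qubits, and answers $f(y)$.

There is a scheme which realizes all the $M_{a|k}$ exactly. Let $K$ consist of
registers $A,E_1,\dots,E_m$. Put $J_0\psi$ in $A$, and $\Phi$ in each pair
$E_kS_k$. In setting $k$, measure the $2n$ commuting Pauli operators
$D_{AE_k}X_iD_{AE_k}$, where $i$ runs over the qubits of $A$ and $E_k$. By Eq.
(\ref{eq:teleport}) it suffices to take $U_k(x)=U_kZ^uX^w$ for $x=(u,w)$.

We now show that any one unfinished setting $k$ can be finished, so that its
probabilities change by at most $\epsilon$ and those of the other settings do
not change at all. Doing this $m$ times will prove Lemma 1.

Let $P_1,\dots,P_h$ be the current list of setting $k$, and write
$U(x)=U_k(x)$. Choose $\ell$ such that $(1-4^{-n})^\ell\le\epsilon$, and put
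\begin{equation}
	h_1 = h, \qquad h_{j+1} = 2n h_j .
\end{equation}
Take the binary tree of depth $h_1+\dots+h_\ell$. Its vertices are bit strings
$v$, and the children of $v$ are $v0$ and $v1$. The register $A_v$ of the root
is $S_k$. Every other vertex receives two new registers $E_v,A_v$ in the state
$(1\otimes G_v)\Phi$, with $G_v$ to be chosen below.

Consider first an adaptive procedure. Measure $P_1,\dots,P_h$, obtaining $x$.
Then visit all vertices except the leaves, in order of increasing depth. At
$v$, look up a certain earlier outcome bit $s$, apply $D_{A_vE_{vs}}$, and
measure $X$ on all qubits of $A_v$, $E_{v0}$ and $E_{v1}$. Finally, measure $X$
on all qubits of the leaf registers $A_v$. Every qubit of the tree is measured
exactly once. By Eq. (\ref{eq:teleport}), the state of $S_k$ travels down one
path, moving from $A_v$ to $A_{vs}$ at each step. The remaining operations act
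on registers which are not entangled with this state or with the pairs below
it, so they do not affect it.

The bit $s$ is chosen as follows. Divide each path into $\ell$ rounds of
$h_1,\dots,h_\ell$ edges. To an edge from $v$ to a child $v'$ assign the $2n$
outcome bits of $A_v$ and $E_{v'}$. If the edges leaving $v$ are the $i$th
edges of round 1, then $s=x_i$. If they are the $i$th edges of round $j+1$,
then $s$ is the $i$th of the $2nh_j$ bits assigned to round $j$ of the path
from the root to $v$. In either case $s$ is the outcome of an operator $C_v$
which depends only on $v$. It is one of the $P_i$, or it is $X$ on a qubit
measured at a proper ancestor of $v$. By construction, the vertex reached by the
state at the end of round $j$ spells out $x$ and all the bits met in rounds
$1,\dots,j-1$.

We set $G_v=1$ unless $v$ ends a round. Up to a phase, the unitary which has
acted on the travelling state after round $j$ is then
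\begin{equation}
	T_j = G_v B_j T_{j-1}, \qquad T_0 = 1,
\end{equation}
where $v$ is the vertex reached and $B_j$ is the product of the byproducts
$X^wZ^u$ of that round. Call $T_j$ \emph{good} if $T_jU(x)^\dagger$ is a
multiple of a Pauli operator. Both $x$ and $T_{j-1}$ are determined by the
string $v$. We may therefore define, recursively in $j$,
\begin{equation}
	G_v = \left\{ \begin{array}{ll}
	1 & \quad \textrm{if $T_{j-1}$ is good,} \\
	U(x)\, T_{j-1}^\dagger & \quad \textrm{otherwise.}
	\end{array} \right.
\end{equation}
In the first case $T_j$ is good. In the second case it is good whenever $B_j$
is a multiple of the identity, which has probability $4^{-n}$ given the past.
Hence $T_\ell$ is good with probability at least $1-\epsilon$.

If $T_\ell$ is a multiple of $X^wZ^uU(x)$, we answer $f(y+u)$, where $y$ is the
outcome at the leaf reached. Otherwise we answer 1. The bits along the path are
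independent of the travelling state. Given $x$ and any good sequence of such
bits, the answer therefore has the same distribution as in the old scheme. For
every input state, each probability has changed by at most $\epsilon$. This is
the same as a change of at most $\epsilon$ in the norm of each measurement
operator.

It remains to remove the adaptivity. For each visited vertex define
\begin{equation}
	\Gamma_v = {1+C_v \over 2}\, D_{A_vE_{v0}}
	+ {1-C_v \over 2}\, D_{A_vE_{v1}} .
	\label{eq:gamma}
\end{equation}
This is unitary, since $C_v$ does not act on $A_v$, $E_{v0}$ or $E_{v1}$. Once
$C_v$ has been measured, $\Gamma_v$ is just the gate prescribed at $v$. Every
operator measured in the procedure commutes with all the $\Gamma_v$ that come
after it, so all measurements may be postponed to the end. Let $\Gamma$ be the
product of the $\Gamma_v$, acting in the order of the visits. The procedure is
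then equivalent to applying $\Gamma$ and measuring one fixed list, namely
$P_1,\dots,P_h$ and $X$ on each qubit of the tree. We join the tree, including
$S_k$, to $K$. The new isometry consists of the old one, the preparation of the
pairs, and $\Gamma$. Setting $k$ is now finished.

The unitary $\Gamma$ is present also when another setting $k'$ is chosen, and
we must undo its effect. On a $Z$ basis state $|z\rangle$ of the tree, the two
gates in Eq. (\ref{eq:gamma}) are signs. If the signs agree, $\Gamma_v$ acts as
$\pm1$, and otherwise as $\pm C_v$. Now $C_v$ either flips one qubit of the
tree or is one of the $P_i$. It follows that, for any state $\chi$ of the old
register $K$,
\begin{equation}
	\Gamma\, (\chi\otimes|z\rangle) = \Omega(z)\chi \otimes |\tilde z\rangle,
\end{equation}
where $\Omega(z)$ is a product of the $P_i$ up to sign. The map
$z\mapsto\tilde z$ is a permutation, because $\Gamma$ is unitary. The operator
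$\Omega(z)$ commutes or anticommutes with each Pauli operator of setting $k'$.
Thus $\Omega(z)\Pi_{k'}^x=\Pi_{k'}^{x+g(z)}\Omega(z)$ for a known string
$g(z)$, and
\begin{equation}
	\Gamma^\dagger \Big( \sum_z \Pi_{k'}^{x+g(z)} \otimes
	|\tilde z\rangle\langle\tilde z| \Big) \Gamma = \Pi_{k'}^x \otimes 1 .
	\label{eq:undo}
\end{equation}
We add $Z$ on each qubit of the tree to the list of setting $k'$. These
outcomes give $\tilde z$, hence $g(z)$, which is subtracted from the other
outcomes. By Eq. (\ref{eq:undo}) this reproduces the old measurement of $x$
exactly. Since $\Gamma$ does not act on $S_{k'}$, setting $k'$ can continue as
before, whether it is finished or not. This proves Lemma 1.

In the second step the qubits are placed in a single particle. As in the GKP
code \cite{GKP}, Pauli operators are represented by displacements. Here,
however, there are many qubits, and the direction of each displacement is
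dictated by a prescribed time.

\medskip\noindent
\textbf{Lemma 2.} \emph{Let $P_1,\dots,P_N$ be Pauli operators on a register
$K$. Let $\tau_1,\dots,\tau_N$ be times such that $P_\alpha$ and $P_\beta$
commute whenever $\tau_\alpha=\tau_\beta$. For every $\zeta>0$ there are real
numbers $\lambda_\alpha\ne0$ and an isometry $V_1:K\to L^2(\mathbb{R})$ such
that}
\begin{equation}
	\| W_\alpha V_1 - V_1 P_\alpha \| \le \zeta, \qquad
	W_\alpha = \exp[\,i\lambda_\alpha \hat q(\tau_\alpha)],
	\label{eq:weyl}
\end{equation}
\emph{for all $\alpha$. The momentum wave functions in the range of $V_1$ are
smooth and have bounded support.}
\medskip

To see this, write $P_\alpha P_\beta=\omega_{\alpha\beta}P_\beta P_\alpha$ with
$\omega_{\alpha\beta}=\pm1$. From Eq. (\ref{eq:free}),
\begin{equation}
	W_\alpha W_\beta = e^{i\theta_{\alpha\beta}}\, W_\beta W_\alpha, \qquad
	\theta_{\alpha\beta} = \lambda_\alpha\lambda_\beta
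	(\tau_\alpha-\tau_\beta).
\end{equation}
Given $\delta>0$, we choose the $\lambda_\alpha$ so that they are linearly
independent over the countable field $\mathbb{Q}(\tau_1,\dots,\tau_N)$, and so
that
\begin{equation}
	| e^{i\theta_{\alpha\beta}} - \omega_{\alpha\beta} | < \delta
	\qquad (\beta<\alpha).
	\label{eq:phases}
\end{equation}
This can be done one number at a time. Suppose that
$\lambda_1,\dots,\lambda_{\alpha-1}$ have been chosen. If
$\tau_\beta=\tau_\alpha$, condition (\ref{eq:phases}) holds by assumption. For
the remaining $\beta<\alpha$, the numbers
$\kappa_\beta=\lambda_\beta(\tau_\alpha-\tau_\beta)$ are linearly independent
over $\mathbb{Q}$. Kronecker's theorem \cite{Hardy} states that the points
$(e^{i\lambda\kappa_\beta})_\beta$, with $\lambda$ real, are then dense in the
torus. Hence (\ref{eq:phases}) holds for $\lambda_\alpha$ in a nonempty open
set, and linear independence excludes only countably many values.

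We now average over a large box of displacements, a standard device for almost
equal commutation phases (compare the continuity of noncommutative tori
\cite{Rieffel}). For $\mu\in\{0,\dots,L\}^N$ let
\begin{equation}
	W(\mu) = W_1^{\mu_1}\cdots W_N^{\mu_N}, \qquad
	P(\mu) = P_1^{\mu_1}\cdots P_N^{\mu_N}.
\end{equation}
In the momentum representation, $W(\mu)$ is a smooth phase factor times a shift
by $\sum_\alpha\mu_\alpha\lambda_\alpha$. These finitely many shifts are all
different. Let $V_0$ be any isometry from $K$ into smooth momentum wave
functions supported in one interval which is shorter than the smallest gap
between the shifts. The isometries $I(\mu)=W(\mu)V_0P(\mu)^\dagger$ then have
mutually orthogonal ranges, so that
\begin{equation}
	\Big\| \sum_\mu c_\mu I(\mu) \Big\|^2 = \sum_\mu |c_\mu|^2 .
	\label{eq:orth}
\end{equation}
In particular,
\begin{equation}
	V_1 = L^{-N/2} \sum_{\mu\in\{0,\dots,L-1\}^N} I(\mu)
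\end{equation}
is an exact isometry. Moving $W_\alpha$ and $P_\alpha$ into place, we find
\begin{equation}
	W_\alpha I(\mu) P_\alpha = \gamma(\mu)\, I(\mu+e_\alpha), \qquad
	\gamma(\mu) = \prod_{\beta<\alpha}
	\big(\omega_{\alpha\beta}\, e^{i\theta_{\alpha\beta}}\big)^{\mu_\beta},
\end{equation}
where $e_\alpha$ is a unit vector and $|\gamma(\mu)-1|\le NL\delta$. The box
and its translate by $e_\alpha$ differ in $2L^{N-1}$ points. By Eq.
(\ref{eq:orth}),
\begin{equation}
	\| W_\alpha V_1 - V_1 P_\alpha \| = \| W_\alpha V_1 P_\alpha - V_1 \|
	\le NL\delta + \sqrt{2/L}.
\end{equation}
Taking first $L$ large and then $\delta$ small proves Lemma 2.

We apply Lemma 2 to all the operators in the $m$ lists of Lemma 1, giving the
time $t_k$ to each member of the $k$th list. An operator which occurs in
several lists is counted several times. Each $P_\alpha$ can now be read from a
periodic grating,
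\begin{equation}
	\sigma_\alpha = \mathrm{sgn}\cos[\lambda_\alpha\hat q(\tau_\alpha)].
\end{equation}
Indeed, for $s=\pm1$ and real $\theta$ we have
$|\mathrm{sgn}\cos\theta-s|\le\sqrt2\,|e^{i\theta}-s|$. If $P_\alpha\xi=s\xi$,
Eq. (\ref{eq:weyl}) therefore gives
$\|(\sigma_\alpha-s)V_1\xi\|\le\sqrt2\,\zeta\|\xi\|$. Splitting a general
vector into its two components, we obtain
\begin{equation}
	\Big\| {1\pm\sigma_\alpha \over 2}\, V_1
	- V_1\, {1\pm P_\alpha \over 2} \Big\| \le \zeta .
	\label{eq:grating}
\end{equation}
Define the screen $b_k(q)=f_k(x)$, where
$(-1)^{x_\alpha}=\mathrm{sgn}\cos(\lambda_\alpha q)$, the index $\alpha$ runs
over the $k$th list, and $\mathrm{sgn}\,0=1$. Then $\Pi_{b_k}(a,t_k)$ is a sum
of at most $2^N$ products of at most $N$ projectors $(1\pm\sigma_\alpha)/2$.
Moving $V_1$ through these with Eq. (\ref{eq:grating}) costs at most
$2^NN\zeta$, which we make smaller than $\epsilon$. With $V_2=V_1J$ and Eq.
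(\ref{eq:pauli}), the result is
\begin{equation}
	\| V_2^\dagger\, \Pi_{b_k}(a,t_k)\, V_2 - M_{a|k} \| \le 2\epsilon .
	\label{eq:screens}
\end{equation}

In the third step the screens $b_k$ are replaced by the given screen $b$. Let
$\rho_k(q)$ be the sum of the position densities at time $t_k$ of an
orthonormal basis of the range of $V_2$. If $b_k$ is changed on a set $\Delta$,
the first operator in Eq. (\ref{eq:screens}) changes in norm by at most
$\int_\Delta\rho_k$. Each $\rho_k$ is integrable. Hence there are $R$ and $\eta$
such that this change is at most $\epsilon$ whenever $\Delta\cap[-R,R]$ has
measure less than $\eta$.

Choose $p_0$ so large that the intervals $p_0t_k+[-R,R]$ are disjoint. Let $c$
be a screen which equals $b_k(q-p_0t_k)$ on the $k$th interval. Since $b$ is
rich, there is a $q_0$ such that for every $k$
\begin{equation}
	b(q+q_0+p_0t_k) = b_k(q)
\end{equation}
on $[-R,R]$, outside a set of measure less than $\eta$. Let $V$ be $V_2$
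followed by the phase space displacement by $(q_0,p_0)$. This displacement adds
$q_0+p_0t$ to $\hat q(t)$, so the particle arrives at each time $t_k$ in front
of the pattern it needs. We obtain Eq. (\ref{eq:main}) with $3\epsilon$ in place
of $\epsilon$, which proves Theorem 1.

We can now turn to the Bell experiment. There are $\nu$ observers with one free
particle each. Observer $i$ has $m$ distinct times $t_{i1},\dots,t_{im}$ to
choose from, and all use the screen $b$. A density operator $\rho$ gives the
correlation
\begin{equation}
	\mathrm{Prob}(a_1\dots a_\nu|k_1\dots k_\nu) = \mathrm{Tr}\Big[ \rho\,
	\bigotimes_{i=1}^{\nu} \Pi_b(a_i,t_{ik_i}) \Big].
	\label{eq:corr}
\end{equation}
Let $\mathcal{C}$ be the set of these correlations, and let $\mathcal{C}_+$ be
the part due to states with nonnegative Wigner distribution. Let $\mathcal{L}$
be the local polytope. Let $\mathcal{Q}$ be the closure of the set of
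correlations from arbitrary states and local measurements in finite dimensions.
We write ``ri'' for the interior of a convex set relative to its affine hull.

\medskip\noindent
\textbf{Theorem 2.} \emph{For any $\nu$, $m$ and $r$, any rich screen and any
such times,}
\begin{equation}
	\mathrm{ri}\,\mathcal{Q} \subset \mathcal{C} \subset \mathcal{Q}, \qquad
	\mathrm{ri}\,\mathcal{L} \subset \mathcal{C}_+ \subset \mathcal{L}.
\end{equation}
\emph{Every point of $\mathrm{ri}\,\mathcal{Q}$ is produced by a state with
bounded momenta.}
\medskip

Any $\rho$ is a limit in trace norm of states supported on finite-dimensional
local subspaces. The projectors restrict to measurements on these subspaces, so
$\mathcal{C}\subset\mathcal{Q}$. Conversely, take a finite-dimensional state
with local measurements, and apply an isometry from Theorem 1 to each
subsystem. Every probability is then reproduced to within $\nu\epsilon$. The
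correlations of states with bounded momenta are thus dense in $\mathcal{Q}$.
They also form a convex set, because the screen and the times are fixed and Eq.
(\ref{eq:corr}) is linear in $\rho$. In finite dimensions a convex set has the
same relative interior as its closure \cite{Rockafellar}. This proves the
statements about $\mathcal{Q}$.

The inclusion $\mathcal{C}_+\subset\mathcal{L}$ is Bell's observation
\cite{Bell86}: draw a phase space point from the Wigner distribution, and let
observer $i$ answer $b(q_i+p_it)$. For the converse, repeat the third step with
$d=1$, a Gaussian wave packet for $V_2$, and constant screens $b_k$. A displaced
Gaussian then gives any prescribed answers at the $m$ times, each with
probability at least $1-\epsilon$. Products of such states approach every
vertex of $\mathcal{L}$. Since $\mathcal{C}_+$ is convex, it contains
$\mathrm{ri}\,\mathcal{L}$, and Theorem 2 is proved.

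It follows that the supremum of any Bell expression over the states of the
particles equals its quantum bound on $\mathcal{Q}$. Moreover, the uniform
correlation is the average of the vertices of $\mathcal{L}$, and so lies in
$\mathrm{ri}\,\mathcal{L}$. The affine hull of $\mathcal{L}$ is given by
normalization and no-signalling \cite{Pironio}, and is therefore also that of
$\mathcal{Q}$. Hence the uniform correlation lies in $\mathrm{ri}\,\mathcal{Q}$.
Any quantum correlation, mixed with an arbitrarily small amount of white noise,
is thus \emph{exactly} a position correlation of free particles.

Some assumption on the screen is necessary. Tsirelson proved that the signs of
three quadratures have a sum of norm less than 3 if their directions do not lie
in a closed half-plane \cite{Tsirelson}. For $t_1<t_2<t_3$ this gives
\begin{equation}
	\| \mathrm{sgn}\,\hat q(t_1) - \mathrm{sgn}\,\hat q(t_2)
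	+ \mathrm{sgn}\,\hat q(t_3) \| < 3 .
\end{equation}
Bell's own screen therefore cannot approach even the deterministic answers
$(+,-,+)$.

On the other hand, unlimited resolution is not needed if one may wait. Let $b$
be constant on unit cells, with a sequence of labels which contains every
finite word. A squeezing transformation takes $\hat q(\kappa t)$ into
$\sqrt\kappa\,\hat q(t)$ for all $t$. Measuring at the times $\kappa t_k$ is
thus equivalent to measuring at the times $t_k$ with cells of width
$\kappa^{-1/2}$. The third step uses only one pattern $c$ and one tolerance
$\eta$, and small enough cells can match this pattern. For given $M_{a|k}$ and
$\epsilon$, Eq. (\ref{eq:main}) can therefore be achieved at the times
$\kappa t_k$ for every sufficiently large $\kappa$.

The theorems apply also to homodyne detection with one mode per observer. We
have $\hat q\cos\varphi+\hat p\sin\varphi=\cos\varphi\;\hat q(\tan\varphi)$,
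and the origin of the phases can be chosen so that no $\cos\varphi_k$ vanishes.
Any local oscillator phases which are distinct modulo $\pi$ may then be used,
with each reading divided by $\cos\varphi_k$ before it is binned.

The inclusion $\mathcal{C}_+\subset\mathcal{L}$ does not conflict with the
Gaussian example of Ref. \cite{Johansen} (see also the discussion in Ref.
\cite{Martin}). There the probability of opposite signs is proportional to a
function $F$ of the mean of the two times. If each observer chooses between
$-\tau$ and $3\tau$, the CHSH inequality reads
$F(3\tau)\le2F(\tau)+F(-\tau)$. It reduces to Bell's form
$F(3\tau)\le3F(\tau)$ when $F$ is even. In the example, $F(\tau)$ is
proportional to the average of $|q+p\tau|$ over a displaced Gaussian. This
function is not even, and it obeys the general form by the triangle inequality.

Two limitations should be stated. The construction uses enormous registers and
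gives no useful bound on the energy, so it is not a proposal for an experiment.
Also, it does not decide which boundary points of $\mathcal{Q}$ are attained
rather than approached.

In summary, the positions of one free particle at distinct times, read from one
fixed screen, can imitate any finite set of finite-dimensional measurements.
Bell's phase space experiment therefore approaches the quantum bound of every
Bell inequality with normalized states, for any number of observers, settings
and outcomes. Only the state has to be adapted to the inequality. Up to
boundary points, the states with nonnegative Wigner distribution give precisely
the local correlations, and general states give all quantum correlations.

\begin{thebibliography}{99}

\bibitem{EPR} A. Einstein, B. Podolsky and N. Rosen, Phys. Rev. 47 (1935) 777.

\bibitem{Bell64} J. S. Bell, Physics 1 (1964) 195.

\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys.
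Rev. Lett. 23 (1969) 880.

\bibitem{Brunner} N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani and
S. Wehner, Rev. Mod. Phys. 86 (2014) 419.

\bibitem{Bell86} J. S. Bell, Ann. N.Y. Acad. Sci. 480 (1986) 263.

\bibitem{Leonhardt} U. Leonhardt and J. A. Vaccaro, J. Mod. Opt. 42 (1995) 939.

\bibitem{Johansen} L. M. Johansen, Phys. Lett. A 236 (1997) 173;
quant-ph/9709007.

\bibitem{Martin} J. Martin, Universe 5 (2019) 92; arXiv:1904.00083.

\bibitem{Banaszek} K. Banaszek and K. W\'odkiewicz, Phys. Rev. A 58 (1998)
4345.

\bibitem{Revzen} M. Revzen, P. A. Mello, A. Mann and L. M. Johansen, Phys. Rev.
A 71 (2005) 022103.

\bibitem{Gilchrist} A. Gilchrist, P. Deuar and M. D. Reid, Phys. Rev. Lett. 80
(1998) 3169.

\bibitem{Munro} W. J. Munro, Phys. Rev. A 59 (1999) 4197.

\bibitem{Auberson} G. Auberson, G. Mahoux, S. M. Roy and V. Singh, Phys. Lett.
A 300 (2002) 327; quant-ph/0205157.

\bibitem{Wenger} J. Wenger, M. Hafezi, F. Grosshans, R. Tualle-Brouri and
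P. Grangier, Phys. Rev. A 67 (2003) 012105.

\bibitem{Acin} A. Ac\'{\i}n, N. J. Cerf, A. Ferraro and J. Niset, Phys. Rev. A
79 (2009) 012112.

\bibitem{Kiukas} J. Kiukas and R. F. Werner, J. Math. Phys. 51 (2010) 072105;
arXiv:0912.3740.

\bibitem{Oudot} E. Oudot, G. Mass\'e, X. Valcarce and A. Ac\'{\i}n,
arXiv:2402.01530.

\bibitem{GKP} D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A 64 (2001)
012310.

\bibitem{Yang} X. Yang, S. Zamora, R. Chaves, U. L. Andersen, J. B. Brask and
A. de Oliveira Junior, arXiv:2601.16189.

\bibitem{Erkilic} \"O. Erk{\i}l{\i}\c{c}, A. Das, S. N. Swain, S. Devitt and
T. C. Ralph, arXiv:2609.27640.

\bibitem{Lopetegui} C. E. Lopetegui-Gonz\'alez, G. Mass\'e, E. Oudot,
U. I. Meyer, F. Centrone, F. Grosshans, P.-E. Emeriau, U. Chabaud and
M. Walschaers, arXiv:2601.07686.

\bibitem{CGLMP} D. Collins, N. Gisin, N. Linden, S. Massar and S. Popescu,
Phys. Rev. Lett. 88 (2002) 040404.

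\bibitem{Takeuchi} Y. Takeuchi, T. Morimae and M. Hayashi, Sci. Rep. 9 (2019)
13585; arXiv:1809.07552.

\bibitem{Gottesman} D. Gottesman and I. L. Chuang, Nature 402 (1999) 390.

\bibitem{Fowler} A. G. Fowler, Time-optimal quantum computation,
arXiv:1210.4626.

\bibitem{Vaidman} L. Vaidman, Phys. Rev. Lett. 90 (2003) 010402.

\bibitem{Hardy} G. H. Hardy and E. M. Wright, An Introduction to the Theory of
Numbers (Oxford University Press, 1979), Ch. 23.

\bibitem{Rieffel} M. A. Rieffel, Math. Ann. 283 (1989) 631.

\bibitem{Rockafellar} R. T. Rockafellar, Convex Analysis (Princeton University
Press, 1970), Theorem 6.3.

\bibitem{Pironio} S. Pironio, J. Math. Phys. 46 (2005) 062112.

\bibitem{Tsirelson} B. Tsirelson, How often is the coordinate of a harmonic
oscillator positive?, quant-ph/0611147, Lemma 3.1.

\end{thebibliography}

\end{document}
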